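\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title[Completely separable MAD families]{Completely separable MAD families on uncountable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E17, 03E35, 54D80}
\keywords{almost disjoint family, complete separability, almost disjoint refinement, bounding number}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ZFC}{\mathrm{ZFC}}
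\newcommand{\as}{\subseteq^{\ast}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\begin{abstract}
We solve the versions for regular uncountable cardinals of the Erd\H{o}s--Shelah problem on completely separable MAD families and of Hechler's problem on almost disjoint refinements.
In Section \ref{sec:equiv} the two problems are shown to be equivalent at every regular $\kappa > \omega$.
In Section \ref{sec:exist} both are answered positively whenever $\kappa^{<\kappa} = \kappa > \omega$, with no assumption on $2^{\kappa}$ or on the cardinal invariants of $\kappa$.
In particular, $\ZFC$ proves that every strongly inaccessible cardinal carries a completely separable MAD family.
Without the assumption $\kappa^{<\kappa} = \kappa$, both answers are consistently negative.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
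Maximal almost disjoint families are easy to obtain, but it is hard to give them additional structure without going beyond $\ZFC$.
A recursive construction may become maximal long before it has met all of its requirements.
Complete separability is among the oldest properties for which this difficulty arises.

Let $\kappa$ be an infinite regular cardinal.
A subset of $\kappa$ will be called \emph{large} if it has cardinality $\kappa$ and \emph{small} otherwise.
We write $X \as Y$ when $X \setminus Y$ is small, and we say that $X$ \emph{hits} $Y$ when $X \cap Y$ is large.
A family of large sets is \emph{almost disjoint} if no two distinct members hit each other.
It is a \emph{MAD family on $\kappa$} if in addition it has at least $\kappa$ members and every large set hits one of them.
\begin{Def} \label{def:cs}
Let $\A \subseteq [\kappa]^{\kappa}$ be almost disjoint. Put
\begin{align*}
 &\I(\A) = \left\{X \subseteq \kappa: X \as \textstyle\bigcup \A' \ \text{for some} \ \A' \in [\A]^{<\kappa}\right\},\\
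 &\I^{+}(\A) = \mathcal{P}(\kappa) \setminus \I(\A).
\end{align*}
An \emph{almost disjoint refinement} of $\mathcal{M} \subseteq [\kappa]^{\kappa}$ is an almost disjoint family $\B$ such that every member of $\mathcal{M}$ contains a member of $\B$.
A MAD family $\A$ is \emph{completely separable} if it is an almost disjoint refinement of $\I^{+}(\A)$.
\end{Def}
For $\kappa = \omega$ these are the usual notions.
Completely separable families were introduced by Hechler~\cite{He71}, and in 1972 Erd\H{o}s and Shelah~\cite{ES} asked whether their existence is provable in $\ZFC$.
Hechler~\cite{He78} later asked whether every nowhere dense subset of $\beta\omega \setminus \omega$ lies in the closure of each of $\mathfrak{c}$ pairwise disjoint open sets.
In combinatorial terms, this asks whether $\I^{+}(\A)$ has an almost disjoint refinement for every MAD family $\A$ on $\omega$ (see \cite{BV, BS89}).

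Positive answers were obtained from each of $\mathfrak{a} = \mathfrak{c}$, $\bb = \mathfrak{d}$, $\mathfrak{s} = \omega_1$, and $\mathfrak{d} \leq \mathfrak{a}$ (see \cite{BDS, BS89, Si}).
Shelah~\cite{Sh11} constructed a completely separable MAD family from $\mathfrak{c} < \aleph_{\omega}$ and from $\mathfrak{s} < \mathfrak{a}$, and Mildenberger, Raghavan, and Stepr\=ans~\cite{MRS} weakened the last hypothesis to $\mathfrak{s} \leq \mathfrak{a}$.
A positive answer to Hechler's question yields completely separable MAD families by Theorem 4.19 of \cite{BS89}.
The two problems appear as Questions 21 and 22 in the list of Hart and van Mill~\cite{HvM}, who record that the converse implication is unknown.

This paper concerns the uncountable case of these problems.
\begin{Question} \label{q:main}
Let $\kappa > \omega$ be regular.
Is there a completely separable MAD family on $\kappa$?
Does $\I^{+}(\A)$ have an almost disjoint refinement for every MAD family $\A$ on $\kappa$?
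Are these two statements equivalent?
\end{Question}
Unions of fewer than $\kappa$ members cannot be replaced by finite unions in Definition \ref{def:cs}.
Indeed, suppose $\kappa > \omega$, take distinct $A_n \in \A$ for $n \in \omega$, and take large sets $X_n \subseteq A_n$ with $A_n \setminus X_n$ large.
Then $\bigcup_{n} X_n$ contains no member of $\A$ and is not almost covered by finitely many of them.

If every MAD family on $\kappa$ has size $2^{\kappa}$, then a routine recursion answers the first two parts of Question \ref{q:main}.
We know of no earlier result that goes beyond this.
The constructions of \cite{Sh11} and \cite{MRS} do not carry over directly, because they take lower bounds of decreasing $\omega$-sequences in $\I^{+}(\A)$.
When $\kappa > \omega$ such a sequence need not have any large set almost contained in all of its terms.

Our first theorem, proved in Section \ref{sec:equiv}, answers the last part of the question.
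\begin{Theorem} \label{thm:equiv}
The following are equivalent for every regular $\kappa > \omega$:
\begin{enumerate}
 \item there is a completely separable MAD family on $\kappa$;
 \item for every MAD family $\A$ on $\kappa$, $\I^{+}(\A)$ has an almost disjoint refinement;
 \item for every MAD family $\A$ on $\kappa$, there is a completely separable MAD family each of whose members is contained in a member of $\A$.
\end{enumerate}
\end{Theorem}
The cardinal $\omega$ satisfies $\kappa^{<\kappa} = \kappa$, and this equation is the customary hypothesis when the combinatorics of $\omega$ is studied at a larger $\kappa$.
Our main result, proved in Section \ref{sec:exist}, is that above $\omega$ nothing more is required.
\begin{Theorem} \label{thm:exist}
If $\kappa^{<\kappa} = \kappa > \omega$, then statements (1)--(3) of Theorem \ref{thm:equiv} hold.
\end{Theorem}
Thus they hold at every strongly inaccessible cardinal, and under the Continuum Hypothesis they hold at $\omega_1$ whatever the value of $2^{\omega_1}$.
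On the other hand, they fail in a model of Baumgartner~\cite{Ba}, so some hypothesis is necessary.
\begin{Theorem} \label{thm:fail}
Suppose that $\kappa > \omega$ is regular and $2^{\kappa} = \kappa^{+}$.
After adding $\kappa^{++}$ Cohen reals there is no completely separable MAD family on $\kappa$.
\end{Theorem}
The proofs use the uncountability of $\kappa$ in an essential way, and they do not decide the problems at $\omega$.
They rest on the failure of countable distributivity in $\mathcal{P}(\kappa) / [\kappa]^{<\kappa}$.
Balcar and Simon~\cite{BS88} proved that there are countably many almost disjoint families such that every large set hits $\kappa^{+}$ members of one of them, and Shelah~\cite{Sh07} replaced $\kappa^{+}$ by the size of any almost disjoint family.
The main additional point here is to keep control, at each of the countably many levels, over the sets that run across $\kappa$ many disjoint large sets.
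This lets us build a MAD family in $\omega$ steps, in which each new set has to avoid only finitely many earlier ones.

\section{Grids and a tree of height $\omega$} \label{sec:tree}
From now on $\kappa$ is regular and uncountable, and ``almost all'' means all but fewer than $\kappa$.
We write $\bb$ for the bounding number $\bb_{\kappa}$, the least size of a subset of $\kappa^{\kappa}$ that is unbounded under eventual domination $<^{\ast}$.
It is a regular cardinal greater than $\kappa$ (see \cite{CS}).
Fix a $<^{\ast}$-increasing unbounded sequence $\langle f_{\gamma}: \gamma < \bb \rangle$ of strictly increasing members of $\kappa^{\kappa}$.
It has the following standard property:
\begin{equation} \label{eq:unb}
 \forall S \in [\kappa]^{\kappa} \ \forall g \in \kappa^{S} \ \exists \gamma < \bb \ \big[\{i \in S: g(i) < f_{\gamma}(i)\} \ \text{is large}\big].
\end{equation}
For otherwise $j \mapsto g(\min(S \setminus j)) + 1$ would dominate every $f_{\gamma}$.
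If some $\gamma$ witnesses \eqref{eq:unb}, then so does every larger one.
\begin{Def} \label{def:grid}
A \emph{grid} is a family $\X$ of $\kappa$ many pairwise disjoint large sets, called its \emph{columns}.
A grid $\Y$ is a \emph{subgrid} of $\X$ if each column of $\Y$ is contained in a column of $\X$ and no two are contained in the same one.
A \emph{transversal} of $\X$ is a large subset of $\bigcup \X$ that hits no column of $\X$.

For $\pi: \kappa \rightarrow \kappa$, a grid is \emph{$\pi$-separated} if $\pi$ is constant on each column and has different values on different columns.

Given a sequence $\langle U_{\gamma}: \gamma < \bb \rangle$ of subsets of $\kappa$, a large set $Y$ \emph{exits} the sequence \emph{at} $\gamma$ if $Y \as U_{\beta}$ for all $\beta < \gamma$ and $Y$ does not hit $U_{\gamma}$.
\end{Def}
A transversal of a subgrid of $\X$ is a transversal of $\X$.
Hence any property shared by all transversals of a grid persists when we pass to a subgrid, and so does being $\pi$-separated.
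Two sets that exit a sequence at different ordinals do not hit each other.
\begin{Lemma} \label{lem:shrink}
Let $\X = \{X_i: i < \kappa\}$ be a grid.
\begin{enumerate}
 \item Let $\U$ be a family of fewer than $\bb$ sets such that for each $U \in \U$, $X_i \as U$ for almost all $i$.
 Then there is a subgrid all of whose transversals are almost contained in every member of $\U$.
 \item Suppose that $X_i$ exits $\langle U_{\beta}: \beta < \bb \rangle$ at $\gamma_i$ and hits no $U_{\beta}$ with $\beta \geq \gamma_i$.
 If $\langle \gamma_i: i < \kappa \rangle$ is constant or strictly increasing, then there is a subgrid all of whose transversals exit at $\gamma = \sup_{i} \gamma_i$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For each $U \in \U$ choose $g_U \in \kappa^{\kappa}$ so that $X_i \setminus g_U(i) \subseteq U$ for almost all $i$.
Let $g$ dominate all the $g_U$ and consider $\{X_i \setminus g(i): i < \kappa\}$.
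Each $U \in \U$ contains almost all of these columns, and a transversal has only a small part in the remaining ones.
This proves (1).
For (2), note that $\gamma < \bb$ and apply (1) to $\{U_{\beta}: \beta < \gamma\} \cup \{\kappa \setminus U_{\gamma}\}$.
\end{proof}
\begin{Def} \label{def:q}
For $\beta, \gamma < \bb$ and $\xi < \kappa$ put
\begin{align*}
 &C_{\gamma} = \{\eta < \kappa: f_{\gamma}[\eta] \subseteq \eta\},\\
 &q_{\gamma}(\xi) = \max(C_{\gamma} \cap (\xi + 1)),\\
 &U_{\beta, \gamma} = \{\xi < \kappa: q_{\beta}(\xi) \leq q_{\gamma}(\xi)\}.
\end{align*}
\end{Def}
Each $C_{\gamma}$ is a club containing $0$, so $q_{\gamma}$ is well defined, non-decreasing, and unbounded.
If $\beta < \gamma$, then $C_{\gamma} \as C_{\beta}$, whence $q_{\gamma}(\xi) \leq q_{\beta}(\xi)$ for almost all $\xi$.
Therefore $\langle U_{\beta, \gamma}: \gamma < \bb \rangle$ is $\as$-decreasing for each $\beta$.

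No large set $Y$ is almost contained in all terms of this sequence.
If it were, then for every $\gamma \geq \beta$ the functions $q_{\beta}$ and $q_{\gamma}$ would agree at almost all points of $Y$, and the large set $q_{\beta}[Y]$ would be almost contained in $C_{\gamma}$.
Then $j \mapsto \min(q_{\beta}[Y] \setminus (j+1))$ would dominate every $f_{\gamma}$.
\begin{Def} \label{def:cells}
A \emph{node of level $n$} is a sequence $s = \langle \gamma_0, \dotsc, \gamma_n \rangle$ of ordinals below $\bb$ with $\gamma_0 = 0$.
For $k \leq n$, $s|k$ denotes $\langle \gamma_0, \dotsc, \gamma_k \rangle$.
Define $O_s \subseteq [\kappa]^{\kappa}$ by recursion on the level.
Let $O_{\langle 0 \rangle} = [\kappa]^{\kappa}$.
If $\beta$ is the last entry of $s$, let $O_{s^{\frown}\langle \gamma \rangle}$ consist of those $Y \in O_s$ that exit $\langle U_{\beta, \alpha}: \alpha < \bb \rangle$ at $\gamma$.
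\end{Def}
A large set belongs to $O_s$ exactly when it is almost contained in every member of a certain family of fewer than $\bb$ sets.
If $s \neq t$ have the same level, then no member of $O_s$ hits a member of $O_t$.
If $Y \in O_s$, $\beta$ is the last entry of $s$, and $\gamma$ is least such that $Y \setminus U_{\beta, \gamma}$ is large, then $Y \setminus U_{\beta, \gamma} \in O_{s^{\frown}\langle \gamma \rangle}$.
So for every $n$, every large set has a subset in $O_s$ for some $s$ of level $n$.

The following is the form in which we need the theorem of Balcar and Simon~\cite{BS88}.
The device of moving down to the last point of a club and appealing to well-foundedness is also used in \cite{CS} and \cite{RS}.
\begin{Lemma} \label{lem:wide}
For every large $X$ there is a node $s$ such that $X$ has a subset in $O_{s^{\frown}\langle \gamma \rangle}$ for at least $\kappa^{+}$ many $\gamma$.
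\end{Lemma}
\begin{proof}
Suppose not.
Then the set $\Sigma$ of nodes $s$ for which $X$ has a subset in $O_s$ has size at most $\kappa$.
Write the set of all entries of members of $\Sigma$ as the union of a continuous non-decreasing sequence $\langle \Gamma_j: j < \kappa \rangle$, where $\Gamma_0 = \emptyset$ and $|\Gamma_j| < \kappa$.
For $\xi < \kappa$ let $j(\xi)$ be the largest $j \leq \xi$ such that $\gamma \mapsto q_{\gamma}(\xi)$ is non-increasing on $\Gamma_j$.
By the regularity of $\kappa$, for each $j$ we have $j(\xi) \geq j$ for almost all $\xi$.

A non-increasing map from a set of ordinals to the ordinals has finite range.
So $F(\xi) = \{q_{\gamma}(\xi): \gamma \in \Gamma_{j(\xi)}\}$ is finite.
As $\kappa$ is regular and uncountable, there are $n \in \omega$ and a large $Y \subseteq X$ such that $|F(\xi)| = n$ for all $\xi \in Y$.
Choose $s = \langle \gamma_0, \dotsc, \gamma_n \rangle$ and $Z \subseteq Y$ with $Z \in O_s$.
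Then $s \in \Sigma$.
For almost all $\xi \in Z$, every $\gamma_k$ belongs to $\Gamma_{j(\xi)}$ and $q_{\gamma_0}(\xi) > \dotsb > q_{\gamma_n}(\xi)$.
This gives $n + 1$ elements of $F(\xi)$, a contradiction.
\end{proof}
\begin{Def} \label{def:pi}
Let $s$ be a node of positive level whose last two entries are $\beta$ and $\gamma$, in that order.
If $\cf(\gamma) = \kappa$, fix a strictly increasing sequence $\langle \lambda_{\varepsilon}: \varepsilon < \kappa \rangle$ cofinal in $\gamma$.
Let $\pi_s(\xi)$ be the least $\varepsilon$ with $\xi \notin U_{\beta, \lambda_{\varepsilon}}$, or $0$ if there is none.
If $\cf(\gamma) \neq \kappa$, let $\pi_s$ be constantly $0$.
\end{Def}
\begin{Lemma} \label{lem:separate}
For every grid there are a subgrid $\Y$ and a node $s$ of positive level such that $\Y$ is $\pi_s$-separated and all transversals of $\Y$ belong to $O_s$.
\end{Lemma}
\begin{proof}
Apply Lemma \ref{lem:wide} to each column.
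For $\kappa$ many columns the resulting nodes have the same level.
Hence we can recursively choose a subgrid $\{X_i: i < \kappa\}$ and distinct nodes $t_i$, all of one level, with $X_i \in O_{t_i}$.
Let $k$ be least such that $\{t_i|k: i < \kappa\}$ has size $\kappa$.
Then $k > 0$, and by regularity $\kappa$ many distinct nodes $t_i|k$ extend a single node $r$ of level $k - 1$.
After discarding some columns and reindexing, we have $X_i \in O_{r^{\frown}\langle \gamma_i \rangle}$ with $\langle \gamma_i: i < \kappa \rangle$ strictly increasing.

Put $\gamma = \sup_i \gamma_i$ and $s = r^{\frown}\langle \gamma \rangle$, and note that $\cf(\gamma) = \kappa$.
Let $\beta$ and $\lambda_{\varepsilon}$ be as in Definition \ref{def:pi}, and let $\varepsilon_i$ be the least $\varepsilon$ with $\lambda_{\varepsilon} \geq \gamma_i$.
Then $X_i \as U_{\beta, \lambda_{\varepsilon}}$ for all $\varepsilon < \varepsilon_i$, while $X_i$ does not hit $U_{\beta, \lambda_{\varepsilon_i}}$.
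So $\pi_s(\xi) = \varepsilon_i$ for almost all $\xi \in X_i$.
The $\varepsilon_i$ are unbounded in $\kappa$.
By keeping $\kappa$ many columns with distinct $\varepsilon_i$ and removing a small set from each, we get a $\pi_s$-separated subgrid for which the supremum of the $\gamma_i$ is still $\gamma$.
By Lemma \ref{lem:shrink}(2) it has a subgrid whose transversals all exit $\langle U_{\beta, \alpha}: \alpha < \bb \rangle$ at $\gamma$.
All columns belong to $O_r$, so Lemma \ref{lem:shrink}(1) gives a further subgrid whose transversals all belong to $O_r$, and hence to $O_s$.
\end{proof}

\section{The equivalence of the two problems} \label{sec:equiv}
We now turn to Theorem \ref{thm:equiv}.
Its proof passes through a fourth statement, formulated with the following notions.
\begin{Def} \label{def:tame}
Let $\E$ be an almost disjoint family.
We say that $\E$ \emph{decides} a grid $\X$ if either a single member of $\E$ almost contains all transversals of $\X$, or no member of $\E$ hits any transversal of $\X$.
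The family $\E$ is \emph{tame} if every grid has either a transversal belonging to $\E$ or a subgrid decided by $\E$.
It \emph{catches} $\pi: \kappa \rightarrow \kappa$ if every $\pi$-separated grid has a transversal belonging to $\E$.

Let $\mathrm{T}(\kappa)$ be the statement that every $\pi: \kappa \rightarrow \kappa$ is caught by some tame almost disjoint family.
\end{Def}
\begin{Lemma} \label{lem:transversal}
Let $\B$ be a completely separable MAD family.
If the columns of a grid are contained in distinct members of $\B$, then some member of $\B$ is a transversal of the grid.
\end{Lemma}
\begin{proof}
Let the columns be $X_i \subseteq B_i \in \B$, for $i < \kappa$.
Choose large sets $Y_i \subseteq X_i \setminus \bigcup_{j < i} B_j$ with $B_i \setminus Y_i$ large, and put $Y = \bigcup_i Y_i$.
Since $Y$ hits $\kappa$ members of $\B$, it is in $\I^{+}(\B)$, and so it contains some $B \in \B$.
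For each $i$ we have $B_i \cap Y \as Y_i$, so $B \neq B_i$.
Thus $B$ hits no $X_i$.
\end{proof}
\begin{Lemma} \label{lem:csT}
If there is a completely separable MAD family on $\kappa$, then $\mathrm{T}(\kappa)$ holds.
\end{Lemma}
\begin{proof}
Let $\B$ be such a family and let $\pi$ be given.
Choose distinct $B_i \in \B$ for $i < \kappa$.
The sets $B_i \setminus \bigcup_{j<i} B_j$ are large and pairwise disjoint, so there is an injection $e: \kappa \rightarrow \kappa$ with $e(\xi) \in B_{\pi(\xi)}$ for all $\xi$.
Put
\[
 \E = \{e^{-1}[B]: B \in \B \ \text{and} \ B \subseteq \ran(e)\}.
\]
This is an almost disjoint family.
Applying Lemma \ref{lem:transversal} to the image under $e$ of a $\pi$-separated grid, we see that $\E$ catches $\pi$.

Given any grid, shrink each column so that its image is contained in a member of $\B$.
On some subgrid these members are either all distinct or all equal to one $B$.
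In the first case Lemma \ref{lem:transversal} yields a transversal in $\E$.
In the second, all transversals are contained in $e^{-1}[B]$, which either belongs to $\E$ or hits no member of $\E$.
So $\E$ decides the subgrid, and $\E$ is tame.
\end{proof}
\begin{Lemma} \label{lem:levels}
Assume $\mathrm{T}(\kappa)$.
There are almost disjoint families $\G_n$, for $1 \leq n < \omega$, such that:
\begin{enumerate}
 \item if $1 \leq m < n$, then each member of $\G_n$ hits at most one member of $\G_m$;
 \item for every grid there are a subgrid $\Y$ and $n \geq 1$ such that:
 \begin{enumerate}
  \item for each $1 \leq m < n$, at most one member of $\G_m$ hits some transversal of $\Y$;
  \item every subgrid of $\Y$ has a transversal in $\G_n$.
 \end{enumerate}
\end{enumerate}
\end{Lemma}
\begin{proof}
For each node $s$ of positive level, fix a tame family $\E_s$ that catches $\pi_s$.
Say that a large set $Y$ has \emph{$n$-address} $\langle s, E_1, \dotsc, E_n \rangle$ if $s$ has level $n$, $Y \in O_s$, and for each $1 \leq k \leq n$ one of the following holds:
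\begin{itemize}
 \item $E_k \in \E_{s|k}$ and $Y \as E_k$;
 \item $E_k = \emptyset$ and $Y$ hits no member of $\E_{s|k}$.
\end{itemize}
A set has at most one $n$-address, and its large subsets inherit it.
So sets with different $n$-addresses do not hit each other.
An $n$-address restricts to an $m$-address for every $1 \leq m < n$.

Let $\G_n$ consist of the large sets $E$ that have an $n$-address whose last term is $E$ itself.
Distinct members of $\G_n$ have distinct $n$-addresses.
It follows that $\G_n$ is almost disjoint and that (1) holds.

For (2), let $\Y_0$ and $s$ be given by Lemma \ref{lem:separate}, and let $l$ be the level of $s$.
Suppose that $\Y_{k-1}$ has been defined.
If $k < l$ and some subgrid of $\Y_{k-1}$ is decided by $\E_{s|k}$, let $\Y_k$ be such a subgrid.
Otherwise stop, and put $n = k$ and $\Y = \Y_{k-1}$.
For each $1 \leq m < n$, the transversals of $\Y$ have a common $m$-address, which gives (a).

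Every subgrid of $\Y$ has a transversal $E \in \E_{s|n}$.
If $n = l$, this is because the subgrid is $\pi_s$-separated.
If $n < l$, it is because $\E_{s|n}$ is tame and decides no subgrid of $\Y$.
Such an $E$ is a transversal of $\Y_k$ for every $k < n$, and it belongs to $O_s \subseteq O_{s|n}$.
Hence it has an $n$-address with last term $E$, and (b) follows.
\end{proof}
\begin{Lemma} \label{lem:build}
$\mathrm{T}(\kappa)$ implies statement (3) of Theorem \ref{thm:equiv}.
\end{Lemma}
\begin{proof}
Let $\A$ be a MAD family and let the $\G_n$ be as in Lemma \ref{lem:levels}.
By recursion on $n$ we define $B(n, E) \subseteq E$ for certain $E \in \G_n$.
Given $E \in \G_n$, remove from $E$ each previously defined $B(m, E')$ such that $m < n$ and $E'$ hits $E$.
If the remainder is large, let $B(n, E)$ be a large subset of it contained in a member of $\A$.
Otherwise leave $B(n, E)$ undefined.
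The family $\B$ of all the sets $B(n, E)$ is almost disjoint.

Let $X \in \I^{+}(\B)$.
There is a grid of subsets of $X$ such that each member of $\B$ hits at most one column.
Indeed, if $X$ hits distinct $B_i \in \B$ for $i < \kappa$, take the sets $(X \cap B_i) \setminus \bigcup_{j < i} B_j$.
If $X$ hits fewer than $\kappa$ members of $\B$, remove them from $X$.
What is left is large and hits no member of $\B$, and we partition it into $\kappa$ large sets.

Apply Lemma \ref{lem:levels}(2) to this grid to get $\Y$ and $n$.
There are only finitely many sets $B(m, E')$ such that $m < n$ and $E'$ hits a transversal of $\Y$.
Discard the finitely many columns of $\Y$ which these sets hit, and remove these sets from the other columns.
The result is a subgrid of $\Y$, so it has a transversal $E \in \G_n$.
Now $E$ is disjoint from every set that was removed from it in the recursion.
Therefore $B(n, E)$ is defined, and $B(n, E) \subseteq E \subseteq X$.

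We have shown that every set in $\I^{+}(\B)$ contains a member of $\B$.
A large set hitting no member of $\B$ would be in $\I^{+}(\B)$, so there is no such set.
In particular every member of $\A$ is hit by a member of $\B$.
Each member of $\B$ hits only one member of $\A$, so $|\B| \geq \kappa$.
Thus $\B$ is a completely separable MAD family.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Lemmas \ref{lem:csT} and \ref{lem:build} show that (1) implies (3).
If $\B$ is as in (3), then $\I^{+}(\A) \subseteq \I^{+}(\B)$, so (3) implies (2).

To derive (1) from (2), we adapt the iteration of refinements known from the countable case (see \cite{BS89}).
Starting from any MAD family $\A_0$, choose MAD families $\A_n$ so that:
\begin{enumerate}
 \item[(i)] each member of $\A_{n+1}$ is contained in a member of $\A_n$ and belongs to $O_s$ for some $s$ of level $n + 1$;
 \item[(ii)] each set in $\I^{+}(\A_n)$ contains a member of $\A_{n+1}$.
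\end{enumerate}
To obtain $\A_{n+1}$, take an almost disjoint refinement of $\I^{+}(\A_n)$, shrink its members to sets of the kind described in (i), and extend to a maximal almost disjoint family of such sets.
This works because every large set contains a large set of that kind.
By (i) and Lemma \ref{lem:wide}, every large set belongs to $\I^{+}(\A_n)$ for some $n$.

By recursion on $n$, for each $A \in \A_n$ remove from $A$ all previously defined $B(m, A')$ with $m < n$ and $A \subseteq A' \in \A_m$.
If the remainder is large, choose a large subset $B(n, A)$ of it in such a way that, for some $A^{+} \in \A_{n+1}$, $B(n, A) \subseteq A^{+}$ and $A^{+} \setminus B(n, A)$ is large.
Let $\B_n$ be the family of sets chosen at step $n$.
Then $\B = \bigcup_n \B_n$ is almost disjoint.

Let $X \in \I^{+}(\B)$.
We find $n$ and $X' \subseteq X$ such that $X' \in \I^{+}(\A_n)$ and $X'$ hits no member of $\bigcup_{m < n} \B_m$.
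If $X$ hits at least $\kappa$ members of some $\B_n$, take the least such $n$, and remove from $X$ the fewer than $\kappa$ members of $\bigcup_{m < n} \B_m$ that it hits.
The remainder $X'$ still hits $\kappa$ members of $\B_n$, and hence $\kappa$ members of $\A_n$.
Otherwise $X$ hits fewer than $\kappa$ members of $\B$.
Removing them leaves a large set $X'$, and we take any $n$ with $X' \in \I^{+}(\A_n)$.

By (ii), $X'$ contains some $A \in \A_{n+1}$.
This $A$ hits no member of $\bigcup_{m < n} \B_m$.
At most one $B \in \B_n$ is removed from $A$ at step $n + 1$, and $A \setminus B$ is large by the choice of $B$.
So $B(n + 1, A)$ is defined and is contained in $X$.
The last paragraph of the proof of Lemma \ref{lem:build}, with $\A_0$ in place of $\A$, shows that $\B$ is a completely separable MAD family.
\end{proof}

\section{The existence of completely separable families} \label{sec:exist}
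By Lemma \ref{lem:build}, to prove Theorem \ref{thm:exist} it is enough to derive $\mathrm{T}(\kappa)$ from $\kappa^{<\kappa} = \kappa$.
We first show that $\bb$ functions suffice to map every large set onto $\kappa$.
This uses the following theorem of Todor\v{c}evi\'c~\cite{To}: if $\kappa$ is regular, then there is a coloring of $[\kappa^{+}]^2$ with $\kappa$ colors that takes every color on $[A]^2$ for every unbounded $A \subseteq \kappa^{+}$.
The passage from such colorings to families of onto maps is studied in detail by Inamdar and Rinot~\cite{IR}.
We also need a standard fact about ordinals.
\begin{Lemma} \label{lem:intervals}
Let $\zeta_0 \leq \zeta < \kappa^{+}$.
There are families $\J_n$, for $n \in \omega$, each consisting of pairwise disjoint non-empty intervals $(\alpha', \alpha] \subseteq (\zeta_0, \zeta]$, such that every $\alpha \in (\zeta_0, \zeta]$ of cofinality $\kappa$ is the right endpoint of a member of some $\J_n$.
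\end{Lemma}
\begin{proof}
We use induction on $\zeta$.
The case $\zeta = \zeta_0$ and the successor case are immediate.
If $\zeta > \zeta_0$ is a limit, extend $\zeta_0$ to a continuous strictly increasing sequence $\langle \zeta_{\varepsilon}: \varepsilon < \cf(\zeta) \rangle$ cofinal in $\zeta$.
Its terms at limit indices have cofinality less than $\kappa$.
So every $\alpha \in (\zeta_0, \zeta)$ of cofinality $\kappa$ lies in some $(\zeta_{\varepsilon}, \zeta_{\varepsilon + 1}]$.
Let $\J^{\varepsilon}_n$ be the families for that interval, and put $\J_0 = \{(\zeta_0, \zeta]\}$ and $\J_{n+1} = \bigcup_{\varepsilon} \J^{\varepsilon}_n$.
\end{proof}
\begin{Lemma} \label{lem:onto}
Assume $\kappa^{\omega} = \kappa$.
There is $\HH \subseteq \kappa^{\kappa}$ with $|\HH| \leq \bb$ such that for every large $X$, $h[X] = \kappa$ for some $h \in \HH$.
\end{Lemma}
\begin{proof}
Let $c$ be a coloring as in Todor\v{c}evi\'c's theorem.
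Since $\kappa^{\omega} = \kappa$, we may take its colors to be the functions from $\omega$ to $\kappa$.
For every unbounded $A \subseteq \kappa^{+}$ there is $\eta \in A$ such that $c(\eta, \alpha)$ takes every color as $\alpha$ ranges over $A \setminus (\eta + 1)$.
Otherwise one color would be omitted for $\kappa^{+}$ many $\eta \in A$, and $c$ would omit it on the pairs from the set of these $\eta$.

For each $\delta \leq \bb$ of cofinality $\kappa^{+}$, fix a strictly increasing sequence $\langle \mu^{\delta}_{\alpha}: \alpha < \kappa^{+} \rangle$ cofinal in $\delta$.
For each $\zeta < \kappa^{+}$, let $\J^{\zeta}_n$ be given by Lemma \ref{lem:intervals} for $(0, \zeta]$.
Consider $\beta < \bb$, such a $\delta$, ordinals $\eta < \zeta < \kappa^{+}$, and $n \in \omega$.
Write $V_{\alpha} = U_{\beta, \mu^{\delta}_{\alpha}}$.
The $V_{\alpha}$ are $\as$-decreasing, so the sets $V_{\alpha'} \setminus V_{\alpha}$, for $(\alpha', \alpha] \in \J^{\zeta}_n$, have pairwise small intersections.
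There are at most $\kappa$ of them, so they become pairwise disjoint after a small set is removed from each.
Hence there is $h_{\beta, \delta, \eta, \zeta, n} \in \kappa^{\kappa}$ which, for every $(\alpha', \alpha] \in \J^{\zeta}_n$ with $\alpha > \eta$, has the value $c(\eta, \alpha)(n)$ at almost all points of $V_{\alpha'} \setminus V_{\alpha}$.
Let $\HH$ be the set of these functions.
As $\kappa^{+} \leq \bb$, we have $|\HH| \leq \bb$.

Let $X$ be large.
By Lemma \ref{lem:wide} there are $\beta$ and a set $\Gamma \subseteq \bb$ of order type $\kappa^{+}$ such that for each $\gamma \in \Gamma$, some subset of $X$ exits $\langle U_{\beta, \alpha}: \alpha < \bb \rangle$ at $\gamma$.
Put $\delta = \sup(\Gamma)$ and define $V_{\alpha}$ as above.
For each $\alpha' < \kappa^{+}$ there is $\alpha'' > \alpha'$ such that $\Gamma$ meets $(\mu^{\delta}_{\alpha'}, \mu^{\delta}_{\alpha''}]$, and then $X$ hits $V_{\alpha'} \setminus V_{\alpha''}$.
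Let $A$ be the set of $\alpha < \kappa^{+}$ of cofinality $\kappa$ that are closed under $\alpha' \mapsto \alpha''$.
Then $A$ is unbounded, and $X$ hits $V_{\alpha'} \setminus V_{\alpha}$ whenever $\alpha' < \alpha \in A$.
Choose $\eta < \zeta < \kappa^{+}$ so that $c(\eta, \alpha)$ takes every color as $\alpha$ ranges over $A \cap (\eta, \zeta]$.

Suppose that for each $n$, the function $h_{\beta, \delta, \eta, \zeta, n}$ omits some value $\tau(n) < \kappa$ on $X$.
Take $\alpha \in A \cap (\eta, \zeta]$ with $c(\eta, \alpha) = \tau$, and then $n$ and $\alpha'$ with $(\alpha', \alpha] \in \J^{\zeta}_n$.
Since $X$ hits $V_{\alpha'} \setminus V_{\alpha}$, the function $h_{\beta, \delta, \eta, \zeta, n}$ takes the value $\tau(n)$ on $X$, a contradiction.
\end{proof}
In the next lemma the sequence $\langle f_{\delta}: \delta < \bb \rangle$ cuts the fibers of $\pi$ into layers, and different layers are given different tasks.
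This technique comes from the theory of almost disjoint refinements on $\omega$ (see \cite{BV, BDS}).
\begin{Lemma} \label{lem:T}
If $\kappa^{<\kappa} = \kappa$, then $\mathrm{T}(\kappa)$ holds.
\end{Lemma}
\begin{proof}
The tree $2^{<\kappa}$ has size $\kappa$.
By Lemma \ref{lem:onto} there is a family $\HH$ of at most $\bb$ functions from $\kappa$ to $2^{<\kappa}$ such that every large set is mapped onto $2^{<\kappa}$ by one of them.
By Solovay's theorem, $\{\delta < \bb: \cf(\delta) = \kappa\}$ splits into $\bb$ stationary sets.
So there is a sequence $\langle h_{\delta}: \delta < \bb \rangle$ in $\HH$ in which every member of $\HH$ occurs at stationarily many $\delta$ of cofinality $\kappa$.

Fix $\pi: \kappa \rightarrow \kappa$.
For $\delta < \bb$ and $u \in 2^{<\kappa}$ put
\[
 W_{\delta} = \{\xi < \kappa: f_{\delta}(\pi(\xi)) \leq \xi\}, \qquad
 N_{\delta, u} = \{\xi < \kappa: u \subseteq h_{\delta}(\pi(\xi))\}.
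\]
Let $L_{\delta}$ consist of the large sets that exit $\langle W_{\alpha}: \alpha < \bb \rangle$ at $\delta$.
For $y: \kappa \rightarrow 2$ let
\[
 K_{\delta, y} = \{Y \in L_{\delta}: Y \as N_{\delta, y \rest \varepsilon} \ \text{for all} \ \varepsilon < \kappa\}.
\]
If $\langle \delta, y \rangle \neq \langle \delta', y' \rangle$, then no member of $K_{\delta, y}$ hits a member of $K_{\delta', y'}$.

We claim that for every $\pi$-separated grid and every $y: \kappa \rightarrow 2$, there is $\delta$ such that the grid has a transversal in $K_{\delta, y}$.
Write the grid as $\{X_i: i \in S\}$, where $\pi$ has the value $i$ on $X_i$.
Choose $h \in \HH$ with $h[S] = 2^{<\kappa}$, and choose $S' \subseteq S$ which $h$ maps bijectively onto $\{y \rest \varepsilon: \varepsilon < \kappa\}$.
For $\beta < \bb$ and $i \in S'$ put $g_{\beta}(i) = \min(X_i \setminus f_{\beta}(i))$.
By \eqref{eq:unb} there is $\rho(\beta) < \bb$ such that
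\[
 S_{\beta} = \{i \in S': g_{\beta}(i) < f_{\rho(\beta)}(i)\}
\]
is large.
Take $\delta$ of cofinality $\kappa$ that is closed under $\rho$ and satisfies $h_{\delta} = h$.
Let $\langle \beta_{\varepsilon}: \varepsilon < \kappa \rangle$ be strictly increasing and cofinal in $\delta$.
Choose a strictly increasing sequence of points $i_{\varepsilon} \in S_{\beta_{\varepsilon}}$, each so large that
\[
 f_{\beta_{\nu}}(i_{\varepsilon}) \leq f_{\beta_{\varepsilon}}(i_{\varepsilon}) \ \text{for all} \ \nu \leq \varepsilon,
 \qquad \text{and} \qquad
 f_{\rho(\beta_{\varepsilon})}(i_{\varepsilon}) \leq f_{\delta}(i_{\varepsilon}).
\]
Put $\xi_{\varepsilon} = g_{\beta_{\varepsilon}}(i_{\varepsilon})$.
Then $Y = \{\xi_{\varepsilon}: \varepsilon < \kappa\}$ is a transversal, $\pi(\xi_{\varepsilon}) = i_{\varepsilon}$, and $f_{\beta_{\nu}}(i_{\varepsilon}) \leq \xi_{\varepsilon} < f_{\delta}(i_{\varepsilon})$ whenever $\nu \leq \varepsilon$.
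Each $f_{\beta}$ with $\beta < \delta$ is dominated by some $f_{\beta_{\nu}}$, so $Y \in L_{\delta}$.
Moreover $h_{\delta} \circ \pi$ maps $Y$ one-to-one into the set of initial segments of $y$.
Thus $Y \in K_{\delta, y}$, which proves the claim.

There are at most $2^{\kappa}$ grids, and by the claim each $\pi$-separated grid has transversals in $2^{\kappa}$ of the sets $K_{\delta, y}$.
So we may recursively choose one transversal of each $\pi$-separated grid, each from a different $K_{\delta, y}$.
Let $\E$ be the family of chosen sets.
It is almost disjoint and it catches $\pi$.

It remains to check that $\E$ is tame.
Given a grid, shrink each column so that $\pi$ is constant or one-to-one on it.
After passing to a subgrid we are in one of three cases.

\emph{Case 1: the grid is $\pi$-separated.}
Then it has a transversal in $\E$.

\emph{Case 2: all columns lie in one fiber of $\pi$.}
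A fiber is almost contained in every $W_{\delta}$, so it hits no member of $\E$.
Hence $\E$ decides the grid.

\emph{Case 3: $\pi$ is one-to-one on each column.}
For each column $X$, the sequence $\langle X \cap W_{\delta}: \delta < \bb \rangle$ is $\as$-decreasing.
By \eqref{eq:unb}, applied to the inverse of $\pi \rest X$, there is a least $\delta_X$ such that $X \setminus W_{\delta_X}$ is large.
Replace $X$ by this set, which exits at $\delta_X$ and hits no $W_{\delta}$ with $\delta \geq \delta_X$.
We can enumerate $\kappa$ many of the columns so that the $\delta_X$ are constant or strictly increasing.
By Lemma \ref{lem:shrink}(2) we may therefore assume that all transversals belong to a single $L_{\delta}$.
Then a member of $\E$ that hits a transversal must belong to $K_{\delta, y}$ for some $y$.
Call $u \in 2^{<\kappa}$ \emph{heavy} if $\kappa$ many columns hit $N_{\delta, u}$.

Suppose first that for some $y: \kappa \rightarrow 2$ every $y \rest \varepsilon$ is heavy.
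Choose distinct columns $X_{\varepsilon}$ hitting $N_{\delta, y \rest \varepsilon}$.
All transversals of the subgrid $\{X_{\varepsilon} \cap N_{\delta, y \rest \varepsilon}: \varepsilon < \kappa\}$ belong to $K_{\delta, y}$.
If $\E$ has no member in $K_{\delta, y}$, then $\E$ decides this subgrid.
Otherwise it has exactly one such member $E$.
There is a further subgrid whose columns are all contained in $E$ or all disjoint from $E$, and $\E$ decides it.

Suppose finally that every $y$ has an initial segment that is not heavy.
Apply Lemma \ref{lem:shrink}(1) to the sets $\kappa \setminus N_{\delta, u}$ with $u$ not heavy, of which there are at most $\kappa < \bb$.
We get a subgrid none of whose transversals hits any of these $N_{\delta, u}$.
Every member of every $K_{\delta, y}$ is almost contained in one of them.
So no member of $\E$ hits a transversal of this subgrid, and again $\E$ decides it.
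\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
The hypothesis implies that $\kappa$ is regular.
Lemmas \ref{lem:T} and \ref{lem:build} give statement (3) of Theorem \ref{thm:equiv}, and the other two follow.
\end{proof}
Call $\mathcal{D} \subseteq [\kappa]^{\kappa}$ \emph{dense} if every large set contains a member of $\mathcal{D}$.
\begin{Lemma} \label{lem:dense}
Let $\B$ be a completely separable MAD family and let $X \in \I^{+}(\B)$.
There is a dense family of size at most $|\{B \in \B: B \subseteq X\}|$.
\end{Lemma}
\begin{proof}
By the maximality of $\B$, $X$ hits at least $\kappa$ of its members.
So there is a grid $\{X_i: i < \kappa\}$ of subsets of $X$ whose columns lie in distinct members of $\B$.
To each $B \in \B$ that is a transversal of this grid, assign the large set $\{i < \kappa: B \cap X_i \neq \emptyset\}$.
Lemma \ref{lem:transversal}, applied to $\{X_i: i \in S\}$, shows that every large $S$ contains one of these sets.
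\end{proof}
Hechler's topological formulation now follows as well.
Let $U(\kappa)$ be the space of uniform ultrafilters on $\kappa$.
\begin{Cor} \label{cor:hechler}
Assume $\kappa^{<\kappa} = \kappa > \omega$ and let $\A$ be a MAD family on $\kappa$.
There are $2^{\kappa}$ pairwise disjoint open subsets of $U(\kappa)$, each of which has $\{p \in U(\kappa): p \subseteq \I^{+}(\A)\}$ in its closure.
\end{Cor}
\begin{proof}
Let $\B$ be as in Theorem \ref{thm:equiv}(3).
The branches of $2^{<\kappa}$ yield an almost disjoint family of size $2^{\kappa}$, so every dense family has size $2^{\kappa}$.
By Lemma \ref{lem:dense}, each $X \in \I^{+}(\A)$ contains $2^{\kappa}$ members of $\B$.
Recursively choose distinct $B_{X, \alpha} \in \B$ with $B_{X, \alpha} \subseteq X$, for $X \in \I^{+}(\A)$ and $\alpha < 2^{\kappa}$.
Let the $\alpha$th open set consist of the ultrafilters that contain $B_{X, \alpha}$ for some $X$.
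\end{proof}
The two properties of the Cohen extension used below go back to Baumgartner~\cite{Ba}.
We recall their short proofs.
\begin{proof}[Proof of Theorem \ref{thm:fail}]
By Lemma \ref{lem:dense} it suffices to show that in the extension every almost disjoint family on $\kappa$ has size at most $\kappa^{+}$, while no family of size at most $\kappa^{+}$ is dense.

Suppose that a condition $p$ forces the sets $\dot{A}_{\alpha}$, for $\alpha < \kappa^{++}$, to be large and to have pairwise small intersections.
By the countable chain condition, for $\alpha < \beta$ there is $d(\alpha, \beta) < \kappa$ such that $p$ forces $\dot{A}_{\alpha} \cap \dot{A}_{\beta} \subseteq d(\alpha, \beta)$.
The Erd\H{o}s--Rado theorem $(2^{\kappa})^{+} \rightarrow (\kappa^{+})^{2}_{\kappa}$, applied in the ground model, gives a set of $\kappa^{+}$ indices on whose pairs $d$ has a constant value $\xi$.
The corresponding sets $\dot{A}_{\alpha} \setminus \xi$ are then forced to be $\kappa^{+}$ pairwise disjoint non-empty subsets of $\kappa$.
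This is impossible because cardinals are preserved.

Any family of at most $\kappa^{+}$ subsets of $\kappa$ belongs to an intermediate extension by $\kappa^{+}$ of the Cohen reals.
Over that model the rest of the forcing adds a subset of $\kappa$ that is generic for the poset of finite partial functions from $\kappa$ to $2$.
This subset is large and contains no infinite set from the intermediate model.
So the family is not dense.
\end{proof}

\section{Some questions} \label{sec:q}
Lemma \ref{lem:dense} gives a necessary condition for the existence of a completely separable MAD family, and we do not know whether it is sufficient.
\begin{Question} \label{q:1}
Suppose that $\kappa > \omega$ is regular and that some almost disjoint family on $\kappa$ has the same size as some dense subset of $[\kappa]^{\kappa}$.
Is there a completely separable MAD family on $\kappa$?
\end{Question}
Regularity was used throughout Section \ref{sec:tree}, so singular cardinals seem to require a different argument.
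\begin{Question} \label{q:2}
Let $\kappa > \omega$ be a strong limit cardinal of countable cofinality.
Is there an infinite almost disjoint family $\A \subseteq [\kappa]^{\kappa}$ such that every subset of $\kappa$ either contains a member of $\A$ or is almost contained in the union of finitely many members of $\A$?
\end{Question}

\end{document}
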